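\documentclass[12pt]{article}

\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\pd}{\partial}
\newcommand{\re}{\mathbb R}
\newcommand{\ov}{\overline}
\newcommand{\ti}{\tilde}

\begin{document}

\title{Recovering a quasilinear conductivity from constant currents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that an isotropic conductivity $a(u,\nabla u)$ is determined by its Dirichlet-to-Neumann map. Shankar proved this for small gradients, and for all gradients under analyticity or decay assumptions. Our proof covers all gradients without these assumptions. It uses solutions whose current is a constant vector, together with one integration by parts.
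\end{abstract}

\section{Introduction}

\subsection{Statement of results}

Fix a bounded domain $\Omega\subset\re^n$, $n\ge2$, with smooth boundary and outer unit normal $\nu$. We study the Dirichlet problem
\begin{equation}\label{eq}
\nabla\cdot\big(a(u,\nabla u)\nabla u\big)=0\quad\text{in }\Omega,\qquad u|_{\pd\Omega}=f.
\end{equation}
The conductivity $a(s,p)\in C^\infty(\re\times\re^n)$ is subject to two conditions at every $(s,p)$. Repeated indices are summed.

\medskip
\noindent\textit{Ellipticity:}
\begin{equation}\label{ell}
a_{ij}(s,p)\xi_i\xi_j>0\quad\text{for }\xi\ne0,\qquad
a_{ij}:=a\,\delta_{ij}+\tfrac12(a_{p_i}p_j+a_{p_j}p_i).
\end{equation}
\textit{Coercivity:}
\begin{equation}\label{coer}
a(s,p)\ge1.
\end{equation}

Suppose that \eqref{eq} has a unique solution $u\in C^\infty(\ov\Omega)$ for each $f\in C^\infty(\pd\Omega)$. One can then form the Dirichlet-to-Neumann (DN) map
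\[
\Gamma_a(f)=a(u,\nabla u)\frac{\pd u}{\pd\nu}\,dS.
\]
In \cite{MU,Sh}, unique solvability is secured by adding to \eqref{ell} and \eqref{coer} a quantitative lower bound for $a_{ij}$ and growth conditions on $a$. These additional conditions play no role in our argument; see also Remark \ref{rem:cauchy}.

\begin{thm}\label{thm:main}
Let $a$ and $\ti a$ satisfy \eqref{ell} and \eqref{coer}. If $\Gamma_a=\Gamma_{\ti a}$, then $a=\ti a$ on all of $\re\times\re^n$.
\end{thm}

This contains the three theorems of Shankar \cite{Sh} (we use the numbering of the arXiv version). There, $\Gamma_a=\Gamma_{\ti a}$ is shown to imply:

\medskip
1. $a=\ti a$ on $\{|p|<\Pi(s)\}$, for a positive continuous function $\Pi$ depending on $\Omega$ and the a priori bounds \cite[Theorem 1]{Sh};

\medskip
2. $a\equiv\ti a$, if both are real analytic \cite[Theorem 2]{Sh};

\medskip
3. $a\equiv\ti a$, if $a_{ij}$ and $\ti a_{ij}$ are uniformly positive definite and $|a_s|,|\ti a_s|\le\varepsilon_0/|p|$ with $\varepsilon_0$ small \cite[Theorem 3]{Sh}.

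\medskip
\noindent
By Theorem \ref{thm:main}, any $\Pi$ works in the first statement, and the extra hypotheses in the other two can be deleted. Our method uses that $a$ is independent of $x$, so we do not treat the $x$-dependent variant \cite[Corollary 1]{Sh}.

\subsection{Discussion}

Calder\'on's problem, surveyed in \cite{U}, asks for a conductivity $a(x)$ given its DN map. The usual route to nonlinear versions is to linearize the DN map, following Isakov \cite{I}. Sun \cite{Su} and Sun and Uhlmann \cite{SU} treated $a(x,u)$ in this way.

\medskip
The case $a(u,\nabla u)$ was taken up by Mu\~noz and Uhlmann \cite{MU}, who continued $a$ holomorphically and linearized at complex affine solutions. The closest work to ours is \cite{Sh}. Its proof uses barriers to produce solutions with a given value and gradient at a boundary point, linearizes at these solutions, and rewrites the linearized operator as a magnetic Schr\"odinger operator. The conductivity is then extracted from the principal symbol of the linearized DN map.

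\medskip
Later work uses higher order linearization at constant solutions. C\^arstea, Feizmohammadi, Kian, Krupchyk and Uhlmann \cite{CFKKU} treat $a(x,u,\nabla u)$ for $n\ge3$, and Liimatainen and Wu \cite{LW} treat $n=2$. Kian \cite{K} treats $a(u,\nabla u)$ using only small affine boundary values and point measurements. These arguments find Taylor coefficients at $p=0$, and they reach $p\ne0$ through analyticity. For smooth conductivities, we know of no proof of statement 1 or 3 other than that of \cite{Sh}, and of no earlier proof of Theorem \ref{thm:main}.

\medskip
We do not linearize. Instead we look for solutions whose current $a(u,\nabla u)\nabla u$ is a constant vector $J$. They depend only on $J\cdot x$ and are given by a quadrature. The main point is that they can be recognized from outside: if the normal current is $J\cdot\nu$ on $\pd\Omega$, then the current is $J$ everywhere. So the DN map reveals the whole current vector of such a solution. At a boundary point where $J$ is tangent, the Dirichlet data reveal the whole gradient, and $a$ is the ratio of the two.

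\medskip
Several ingredients are borrowed. When $a=a(u)$, the function $K$ in \eqref{K} is the classical Kirchhoff transform, whose use in inverse problems goes back to Cannon \cite{Ca}; see also \cite{EPS}. The integration by parts in Lemma \ref{lem:rigid} is modeled on the standard uniqueness proof for monotone operators. Working at a boundary point where the normal current vanishes, so that the two solutions have the same gradient there, is a device from \cite[Section 3]{Sh}. What we add is a Kirchhoff transform depending on $J$, and its use as a test function.

\medskip
Section \ref{sec:exist} constructs the solutions with constant current, and Section \ref{sec:rigid} characterizes them by their Neumann data. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Only calculus is used.

\section{Preliminaries}

Write $A(s,p):=a(s,p)p$ for the current. The symmetric part of the Jacobian $D_pA$ is $(a_{ij})$. Integrating \eqref{ell} along the segment from $q$ to $p$ therefore gives
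\begin{equation}\label{mono}
\big(A(s,p)-A(s,q)\big)\cdot(p-q)>0,\qquad p\ne q.
\end{equation}
In particular, $A(s,\cdot)$ is injective. Throughout this section we fix a vector $J\in\re^n\setminus\{0\}$.

\subsection{Solutions with constant current}\label{sec:exist}

The function $t\mapsto t\,a(s,tJ)$ vanishes at $t=0$ and is at least $1$ at $t=1$, by \eqref{coer}. Its derivative is $a_{ij}(s,tJ)J_iJ_j/|J|^2>0$. Hence it equals $1$ at exactly one point $t=\tau(s)\in(0,1]$, and $\tau$ is smooth by the implicit function theorem. Thus
\begin{equation}\label{tau}
A\big(s,\tau(s)J\big)=J,\qquad s\in\re.
\end{equation}
Define
\begin{equation}\label{K}
K(s):=\int_0^s\frac{dr}{\tau(r)}.
\end{equation}
Since $K'\ge1$, this is a smooth diffeomorphism of $\re$.

\begin{lem}\label{lem:exist}
For any $x_0\in\re^n$ and $s\in\re$, there is $u\in C^\infty(\re^n)$ with $u(x_0)=s$ and $A(u,\nabla u)\equiv J$.
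\end{lem}

\begin{proof}
Let $u(x)=K^{-1}\big(K(s)+J\cdot(x-x_0)\big)$. Then $u(x_0)=s$ and $\nabla u=\tau(u)J$, so \eqref{tau} applies.
\end{proof}

\subsection{Detecting a constant current at the boundary}\label{sec:rigid}

\begin{lem}\label{lem:rigid}
Suppose that $u\in C^2(\ov\Omega)$ satisfies
\[
\nabla\cdot A(u,\nabla u)=0\quad\text{in }\Omega,\qquad A(u,\nabla u)\cdot\nu=J\cdot\nu\quad\text{on }\pd\Omega.
\]
Then $A(u,\nabla u)=J$ throughout $\ov\Omega$.
\end{lem}

\begin{proof}
The vector field $A(u,\nabla u)-J$ is divergence free and has zero normal component on $\pd\Omega$. We test it against
\[
w:=K(u)-J\cdot x,\qquad \nabla w=\frac{\nabla u-\tau(u)J}{\tau(u)}.
\]
By the divergence theorem, and then \eqref{tau} with $s=u(x)$,
\begin{align*}
0&=\int_\Omega\big(A(u,\nabla u)-J\big)\cdot\nabla w\,dx\\
&=\int_\Omega\big(A(u,\nabla u)-A(u,\tau(u)J)\big)\cdot\big(\nabla u-\tau(u)J\big)\,\frac{dx}{\tau(u)}.
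\end{align*}
The last integrand is continuous. By \eqref{mono}, it is nonnegative and vanishes only where $\nabla u=\tau(u)J$. Hence $\nabla u=\tau(u)J$ on $\ov\Omega$, and \eqref{tau} gives the claim.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $(s,p)$ with $p\ne0$, and put $J:=a(s,p)p\neq 0$. Since $n\ge2$, there is a unit vector $e\perp p$. Let $x_0$ maximize $e\cdot x$ over $\ov\Omega$. Then $x_0\in\pd\Omega$ and $\nu(x_0)=e$, so $p$ and $J$ are tangent to $\pd\Omega$ at $x_0$.

\medskip
Lemma \ref{lem:exist} gives a smooth $u$ with $u(x_0)=s$ and $A(u,\nabla u)\equiv J$. Since $A(s,\cdot)$ is injective, $\nabla u(x_0)=p$. A constant field is divergence free, so $u$ solves \eqref{eq} with $f:=u|_{\pd\Omega}$, and $\Gamma_a(f)=J\cdot\nu\,dS$.

\medskip
Let $\ti u$ be the solution for $\ti a$ with the same boundary values $f$. By hypothesis $\Gamma_{\ti a}(f)=J\cdot\nu\,dS$, so Lemma \ref{lem:rigid}, applied to $\ti a$, gives
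\begin{equation}\label{current}
\ti a(\ti u,\nabla\ti u)\nabla\ti u=J\qquad\text{on }\ov\Omega.
\end{equation}
In particular $\nabla\ti u(x_0)$ is parallel to $J$, hence tangent to $\pd\Omega$, as is $\nabla u(x_0)=p$. Since $\ti u=u$ on $\pd\Omega$, the two functions have the same value and the same tangential gradient at $x_0$. Therefore $\ti u(x_0)=s$ and $\nabla\ti u(x_0)=p$, and \eqref{current} at $x_0$ reads
\[
\ti a(s,p)\,p=J=a(s,p)\,p.
\]
Thus $\ti a(s,p)=a(s,p)$ for $p\ne0$, and also for $p=0$ by continuity.\qed

\begin{rem}\label{rem:cauchy}
Well-posedness was needed only to speak of the DN maps. Let $\mathcal C_a$ be the set of pairs $(u,\,a(u,\nabla u)\pd_\nu u)|_{\pd\Omega}$, where $u\in C^2(\ov\Omega)$ solves the equation in \eqref{eq}. The same proof shows, under \eqref{ell} and \eqref{coer} alone, that $\mathcal C_a\subset\mathcal C_{\ti a}$ implies $a\equiv\ti a$.
\end{rem}

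\begin{rem}
The proof gives a reconstruction formula. Choose $s\in\re$, $J\ne0$, and $x_0\in\pd\Omega$ with $J\cdot\nu(x_0)=0$. There is exactly one $f$ such that
\[
\Gamma_a(f)=J\cdot\nu\,dS,\qquad f(x_0)=s.
\]
Existence follows from Lemma \ref{lem:exist}. Uniqueness holds because $w$ is constant in the proof of Lemma \ref{lem:rigid}. The tangential gradient of $f$ at $x_0$ is $p=\tau(s)J$, and
\[
a(s,p)=|J|/|p|.
\]
Every $p\ne0$ arises in this way, namely from $J=A(s,p)$.
\end{rem}

\end{document}
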